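\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
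\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Geography and botany with prescribed $\pi_1$]
{The Geography and Botany of Surfaces with Prescribed Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the fundamental group of a nonsingular complex projective surface. Falla Luza showed
that the Chern slopes of minimal surfaces of general type with fundamental group $G$ are dense in
$[1/2,3]$, and dense in $[1/2,2]$ if the canonical class is required to be ample. We prove that
\emph{every} large pair of integers with $(4+\varepsilon)\chi\le K^2\le(9-\varepsilon)\chi$ is
realised by a surface with fundamental group $G$ and ample canonical class, and in fact by at
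least $\exp(c\chi)$ such surfaces which are all diffeomorphic and pairwise not deformation
equivalent. The surfaces are towers of covers of rigid orbifolds. The main tool is that such a
tower persists on a whole connected component of the moduli space, with no hypothesis on $G$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Geography and botany with prescribed \texorpdfstring{$\pi_1$}{pi\_1}}
The ground field is $\CC$, and $G$ always denotes the topological fundamental group of some
nonsingular projective surface. Geography asks which pairs $(\chi,K^2)$ belong to minimal surfaces
of general type. Botany asks how many deformation types there are for a given pair. Since
$c_2=12\chi-K^2$, the Chern slope $c_1^2/c_2$ lies in $[1/2,3]$ exactly when
$4\chi\le K^2\le9\chi$.

Roulleau and Urz\'ua \cite{RU} found simply connected surfaces with slopes dense in $[2,3]$.
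Troncoso and Urz\'ua \cite{TU} obtained density in $[1,3]$ for every $G$, and conjectured that
this can be achieved with ample canonical class \cite[Conj.~4.5]{TU}. Our starting point is the
following improvement.

\begin{theorem}[Falla Luza \cite{FL}]\label{thm:FL}
The Chern slopes of minimal surfaces of general type with fundamental group $G$ are dense in
$[1/2,3]$. Those of the surfaces with ample canonical class are dense in $[1/2,2]$.
\end{theorem}

When the group is not prescribed, every slope in $(1/2,3)$ is a limit of slopes of hyperbolic
surfaces \cite[Thm.~1.5]{BG}.

As for botany, Manetti \cite{Ma97} used iterated double covers to produce simply connected
surfaces, with $K^2/\chi$ tending to any number in $[4,8]$, whose moduli spaces have at least
$(K^2)^{\frac15\log K^2}$ connected components. Faster growth is known when the fundamental group
varies \cite{LP}. Manetti \cite{Ma01} also showed that one smooth $4$-manifold can carry
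arbitrarily many deformation types, and Catanese and Wajnryb \cite{CW} gave simply connected
examples of this.

\subsection{Results}
We replace density of slopes by the realisation of all pairs, extend ampleness to the whole range,
and obtain exponentially many deformation types on a single manifold.

\begin{theorem}\label{thm:main}
For every $G$ and every $\varepsilon>0$ there are constants $c>0$ and $\chi_0$ with the following
property. Let $\chi\ge\chi_0$ and $K^2$ be integers with
\[
(4+\varepsilon)\chi\le K^2\le(9-\varepsilon)\chi .
\]
Then there are at least $\exp(c\chi)$ nonsingular projective surfaces $S$ with
\[
\pi_1(S)\simeq G,\qquad K_S\ \text{ample},\qquad \chi(\OO_S)=\chi,\qquad K_S^2=K^2,
\]
any two of which are orientedly diffeomorphic and not deformation equivalent.
\end{theorem}

\begin{corollary}\label{cor:slopes}
Every rational number in $(1/2,3)$ is the Chern slope of a surface with fundamental group $G$ and
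ample canonical class. In particular \cite[Conj.~4.5]{TU} holds.
\end{corollary}

The corollary follows by taking a large lattice point on the given ray, and it contains both
parts of Theorem \ref{thm:FL}. The constants $4$ and $9$ are optimal; see \S\ref{sec:limits}.

\subsection{Strategy}
The input is Hirzebruch's arrangement of elliptic curves \cite{Hir}, in the rational model and
with the weights $(1,1,-1,-1)$ of \cite{RU}. We add a rigid curve which is almost tangent to the
arrangement at $r$ places, where $r$ is proportional to the final $\chi$. At each place there are
two nearby intersection points, and we blow up one of them. This gives $2^r$ rigid orbifolds
$\cZ$, birational to $\PP^2$.

The group enters through a finite cover $Y\to\PP^2$ with $\pi_1(Y)\simeq G$ and the fibre product
$\cZ\times_{\PP^2}Y$, a variant of the product construction of \cite{TU}. Four cyclic covers then
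remove the orbifold structure, in the spirit of \cite{KV}. The last is a double cover, and
enlarging its branch curve lowers the slope to $1/2$, as double covers do in \cite{FL}.

Two nearby points can be exchanged by a smooth isotopy, so the $2^r$ surfaces are diffeomorphic.
To separate their deformation types we show that the tower of covers is an open and closed
condition in moduli. The use of rapidly increasing branch divisors for this purpose is due to
Manetti \cite{Ma97}, and covers which remember a plane configuration appear in \cite{Ma01,Vak}.
The new difficulty is that nothing is known about the deformations and degenerations of $Y$. We
use only one fact about them, Lazarsfeld's regularity bound for finite covers of the plane
\cite{Laz}. The exact invariants are reached by twisting the last cover differently on different
sheets of $Y\to\PP^2$.

\section{The input orbifolds}\label{sec:input}

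Pullbacks are usually omitted from the notation, and $\Theta$ denotes the tangent sheaf. By
\emph{the vanishing theorem} we mean that $H^0$ and $H^1$ vanish for $\OO(-\lceil L\rceil)$ when
$L$ is a nef and big $\QQ$-divisor on a nonsingular projective surface. By passing to a
resolution, the same holds for $\OO(-L)$ when $L$ is a nef and big Cartier divisor on a normal
projective surface.

\subsection{Hirzebruch's arrangement}
Let $\zeta=\exp(\pi i/3)$, $T=\CC/\ZZ[\zeta]$ and $A=T\times T$. Any two of the homomorphisms
\[
f_1=z,\qquad f_2=w,\qquad f_3=z-w,\qquad f_4=z-\zeta w
\]
define an isomorphism $A\simeq T\times T$. The group $\mu_3$ acts on $A$ by scalars with nine
fixed points. Let $X$ be the quotient of the blow-up of $A$ at these points.

By \cite[\S3]{RU}, $X$ is the blow-up of $\PP^2$ at the twelve triple points of the dual Hesse
arrangement. The branch curve $M_X\subset X$ is the strict transform of the nine lines and
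consists of disjoint $(-3)$-curves. The twelve $\mu_3$-invariant fibres of the $f_i$ map to the
exceptional curves of $X\to\PP^2$. Each $f_i$ induces a pencil of cubics
$\varphi_i:X\to T/\mu_3=\PP^1$; its fibre class is $\Phi_i$, and $\Phi_1\cdot\Phi_2=3$. Let $H$ be
the class of a line. We fix one of the twelve points, $o\in\PP^2$, with exceptional curve
$N_X\subset X$.

Let $3\mid n$. Let $\wt A$ be the blow-up of $A$ at $A[n]$, with exceptional divisor $\wt E$, let
$\wt D_i$ be the strict transform of $f_i^{-1}(T[n])$, and put $\wt D=\sum\wt D_i$. This is a
disjoint union of elliptic curves of square $-n^2$. The quotient $Z_0=\wt A/\mu_3$ is the blow-up
of $X$ at $(n^4-9)/3$ points, the \emph{$4$-points}. On blow-ups of $X$ we write $E_x$ for the
exceptional curve over $x$, and $E_\Xi=\sum_{x\in\Xi}E_x$ for a set $\Xi$. We write $D_i$ for the
image of $\wt D_i$, and $M,N$ for the strict transforms of $M_X,N_X$. Put $D'=\sum D_i$; the curve
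$N$ is one of its components. The image of $\wt D+\wt E$ in $Z_0$ is the simple normal crossing
divisor $\partial=D'+M+\sum_xE_x$.

\begin{lemma}\label{lem:hirz}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H^i(Z_0,\Theta(-\log\partial))=0$ for $i=0,1$.
\item If $\sigma:Z\to Z_0$ is a birational morphism of nonsingular surfaces and $L$ is a nef and
big $\QQ$-divisor on $Z$, then $H^i(Z,\sigma^*\Theta(-\log\partial)(-\lceil L\rceil))=0$ for
$i=0,1$.
\item For $p\ge2$ the class $W_0=K_{Z_0}+(1-\frac1p)D'+\frac23M$ is ample, and
$W_0^2=(1-\frac4{3p^2})n^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $\Theta(-\log\partial)$ pulls back to $\Theta_{\wt A}(-\log(\wt D+\wt E))$.

(a) We work on $\wt A$. No nonzero vector field on $A$ is tangent to the arrangement, so $H^0=0$.
A first order deformation of the pair contracts to a deformation of $A$, of the points of $A[n]$,
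and of the curves through them. Take the deformed point $0$ as origin. The four curves through it
are then subgroups, and by rigidity of subgroups the other curves are translates of these. The
first three subgroups identify the deformation with $T'\times T'$, where $T'$ deforms $T$, and the
fourth lifts $\zeta$ to $T'$. As $\zeta$ acts nontrivially on $H^1(T,\Theta_T)$, the deformation
$T'$ is trivial. The point $(z,w)\in A[n]$ therefore moves by a vector $(\alpha(z),\beta(w))$,
where $\alpha(z)-\beta(w)=\gamma(z-w)$ for functions $\alpha,\beta,\gamma:T[n]\to\CC$ vanishing at
$0$. Then $\gamma$ is additive on a finite group, so all three functions vanish.

(b) The map $f_1:(\wt A,\wt D+\wt E)\to(T,T[n])$ is log smooth. Hence the logarithmic cotangent
bundle is an extension of $\OO(\wt E+\wt D_2+\wt D_3+\wt D_4)$ by $f_1^*\OO(T[n])$. Both are nef;
the first has degree $2$ or $0$ on each of its components. Choose a finite Galois cover
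$\nu:V\to Z$ with $V$ normal, dominating $\wt A$, and with $\nu^*L$ Cartier. Then
$\OO(-\lceil L\rceil)$ is a direct summand of $\nu_*\OO(-\nu^*L)$, and the vanishing theorem on
$V$ gives the claim.

(c) The pullback of $W_0$ is $\wt E+(1-\frac1p)\wt D$. It is positive on its own components, and
its support meets every curve. Its square is $(3-4/p^2)n^4$.
\end{proof}

\subsection{A rigid curve}
A line $\ell\subset\PP^2$ missing the twelve points corresponds to a smooth curve
$\wt C_\ell\subset A$. This is a triple cover of $\ell$, totally ramified at the nine fixed
points, so it has genus $7$ and square $12$. We use Raynaud's theorem \cite{Ray}: an irreducible
subvariety of an abelian variety in which torsion points are Zariski dense is a translate of an
abelian subvariety.

\begin{lemma}\label{lem:line}
There is such a line $\ell$ for which $\wt C_\ell$ contains at least $15$ torsion points, no
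$f_i|_{\wt C_\ell}$ has a torsion critical value, and $f_1|_{\wt C_\ell}$ has a simple critical
point.
\end{lemma}

\begin{proof}
The critical values correspond to the smooth cubics of the pencil $\varphi_i$ that are tangent to
$\ell$. The inflectional tangents of the members of $\varphi_1$ form a family of dimension at most
one. Let $x_0\in\PP^2$ be the image of a torsion point, off the nine lines, such that the general
line through $x_0$ is not in this family. For general $z\in A$ let $\ell_z$ join $x_0$ to the
image of $z$.

Let $V\subset A\times T$ be a component, dominating $A$, of the closure of the set of pairs
$(z,c)$ with $c$ a critical value of $f_i$ on $\wt C_{\ell_z}$. Only finitely many lines through
$x_0$ are tangent to a given smooth cubic. So $V\to T$ is not constant, and the component of its
fibre through a general point $(z,c)$ maps onto $\wt C_{\ell_z}$. This curve has genus $7$, so $V$
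is not a translate of an abelian surface. Its torsion points therefore project into a proper
closed subset of $A$. Take a torsion point $z$ outside all these subsets. Then $\wt C_{\ell_z}$
contains the nine fixed points and two further $\mu_3$-orbits of torsion points.
\end{proof}

Fix $\ell$, and let $\Sigma_1$ be the set of torsion points of $\wt C_\ell$, which is finite by
\cite{Ray}. For odd $m$ the curve $[m]^{-1}\wt C_\ell$ is smooth and connected, of genus $6m^4+1$.
Its image $C_X\subset X$ is smooth and meets $M_X$ transversally at nine points. Comparing
pullbacks gives
\begin{equation}\label{eq:C}
C_X\sim H+(m^2-1)\Psi,\qquad \Psi=H+\tfrac13M_X\in\Pic X .
\end{equation}
Let $n=sm$, where $\Sigma_1\subset A[s]$. Let $\Sigma$ be the set of $4$-points on $C_X$; it has
$(|\Sigma_1|m^4-9)/3$ elements. Let $C$ be the strict transform of $C_X$. By Lemma
\ref{lem:line}, the divisor $\partial+C$ on $Z_0$ has simple normal crossings, and
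$3C^2=(12-|\Sigma_1|)m^4<0$.

\subsection{The fixed data}\label{ss:data}
Take a nonsingular surface with fundamental group $G$, and blow up a point if necessary to make
$K^2$ odd. Let $Y$ be a cyclic triple cover branched along a smooth, sufficiently ample curve.
Then $K_Y$ is ample, $K_Y^2$ is odd, and $\pi_1(Y)\simeq G$ by \cite{Cor}. Three general sections
of $5K_Y$ define a finite morphism $\rho:Y\to\PP^2$ of odd degree $e=25K_Y^2$. We fix a prime
$p>e$.

After a very general projective transformation, $\rho$ is \'etale over the twelve points and over
the singular points of all the countably many configurations above, and it is transversal to their
components. Let $F_1,\dots,F_e$ be the $(-1)$-curves of $X_Y=X\times_{\PP^2}Y$ over $N_X$.

Choose a very ample class $B$ on $X$, congruent to $H+M_X$ modulo $2$, such that $B-\Phi_i$,
$B-N_X$ and $B-F_j$ are very ample. Fix one member of each of these linear systems, including
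$|B|$. Choose a small product of two discs in $A=T\times T$, each of which embeds in $T/\mu_3$,
and identify it with its image $U\subset X$. We require that $U$ miss $M_X$, the branch curve of
$\rho$, and the images of the fixed members, and that no $\varphi_i(U)$ be dense in $\PP^1$.

Let $c_0\in T$ be the value of $f_1$ at the simple critical point of Lemma \ref{lem:line}. Near
that point $\wt C_\ell$ has equation $f_1-c_0=x^2$, where $x$ is a local coordinate on the second
factor of $A$. By Dirichlet's theorem there are arbitrarily large multiples $s$ of $3p$, with
$\Sigma_1\subset A[s]$, for which $c_0+\delta^2\in T[s]$ for some $\delta\in\CC$ with
$|\delta|^2<1/(100s)$. Here $\delta\neq0$, as $c_0$ is not torsion. Put $y=f_1-c_0-\delta^2$ and
\[
\fB_1=\{|x|\le3|\delta|,\ |y|\le20|\delta|^2\},\qquad\text{so that}\qquad
\wt C_\ell\cap\fB_1=\{y=x^2-\delta^2\}.
\]
The only component of $f_1^{-1}(T[s])$ meeting $\fB_1$ is $\{y=0\}$. For $s$ large,
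$f_1(\fB_1)$ is disjoint from $f_1(\Sigma_1)$.

The integer $m$ is chosen last, and is always assumed large with respect to all other constants.
The word \emph{bounded} means bounded independently of $m$. The $m^4$ components of
$[m]^{-1}\fB_1$ are the $A[m]$-translates of one of them. So we can select
$r=\lfloor c_Um^4\rfloor$ of them inside $U$, where $c_U>0$ depends only on $U$. We call these
\emph{the bidiscs}, and use the coordinates $x,y$ on each of them.

\begin{construction}\label{constr:Z}
For $\eta\in\{\pm1\}^r$ let $\Pi$ be the union of the following sets of nodes of $\partial+C$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Pi_0$ is the set of nine points $C\cap M$.
\item For each $i$ and each $c\in T[s]\setminus f_i(\Sigma_1)$, choose $j\ne i$ and a point $z$
with $mz\in\wt C_\ell\cap f_i^{-1}(c)$. Translating $z$ by $A[m]$, arrange that its
$\varphi_j$-fibre misses $U$. The set $z+(\ker f_j)[m]$ meets every component of
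$[m]^{-1}f_i^{-1}(c)$. Let $\Pi_1$ be the union of the images of these sets.
\item $\Pi_2$ is a set of boundedly many further points of $C\cap(D_1+D_3)$ whose
$\varphi_1$-fibres miss $U$. On each of $D_1$ and $D_3$, the number of available points grows like
$m^4$.
\item $\Pi_\eta$ consists of the point $(\eta_k\delta,0)$ of the $k$-th bidisc, for $1\le k\le r$.
\end{enumerate}
Let $\sigma:Z\to Z_0$ be the blow-up of $\Pi$. On $Z$ put $D''=C+M$ and $D=D'+D''$, using strict
transforms. Let $\cZ=\cZ_\eta$ be the root stack of $Z$ of order $p$ along $D'$ and of order $2$
along $D''$.
\end{construction}

Both $D'$ and $D''$ are smooth, $D$ has simple normal crossings, and every component of $D$ has
negative square. We regard line bundles on $\cZ$ as $\QQ$-divisors on $Z$; thus
$K_\cZ=K_Z+(1-\frac1p)D'+\frac12D''$.

\subsection{Divisor classes}
Put $\Xi=\Sigma\cup\Pi\subset C_X$, so that $|\Xi|\le(|\Sigma_1|+2)m^4$. For an integer $\kappa$
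set
\[
J=\kappa m^2B,\qquad Q=2J-E_\Xi .
\]
Call a class $\Gamma+\sum_{x\in\Xi}u_xE_x$ \emph{small} if $|u_x|\le1$ and $\Gamma$ is a
$\QQ$-divisor on $X$ with $J\pm\Gamma$ nef. Any fixed class on $X$ is small for $m$ large.

\begin{lemma}\label{lem:J}
There is $\kappa$, independent of $s$ and $m$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|J-E_{\Xi'}|$ is base point free for every $\Xi'\subset\Xi$;
\item if $\Xi'$ misses a bidisc $\fB$, then so does some member of $|J-E_{\Xi'}|$;
\item the sum of $2Q$ and a small class is nef, and $K_\cZ-\sigma^*W_0$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:C}, for $\kappa$ large the class $J-C_X$ is very ample with $H^1=0$, and
$J\cdot C_X-|\Xi|\ge2g(C_X)$. The sequence
$0\to\OO_X(J-C_X)\to I_{\Xi'}(J)\to\OO_{C_X}(J-\Xi')\to0$ shows that $I_{\Xi'}(J)$ is globally
generated.

(b) We cover $\Xi'$ by fibres of the $\varphi_i$ which miss $\fB$. For $\Sigma\cup\Pi_0$ use the
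$\varphi_1$-fibres over $[m]^{-1}f_1(\Sigma_1)$. For $\Pi_1\cup\Pi_2$ boundedly many fibres
suffice. A point of $\Pi_\eta$ outside $\fB$ lies on a fibre of $\varphi_1$ or $\varphi_2$ missing
$\fB$, since $\fB$ is a product, and at most $3m^2$ fibres arise in this way. The total is at most
$(|\Sigma_1|+4)m^2\le\kappa m^2$. Complete their sum to a member of $|J|$ with the fixed members
of $|B-\Phi_i|$ and $|B|$.

(c) The sum is $(J+\Gamma)+\big(3J-\sum(2-u_x)E_x\big)$. The second term is a nonnegative
combination of the classes in (a). Finally
$K_\cZ-\sigma^*W_0=\frac12C_X-\frac16M_X-\frac12E_\Sigma-(\frac12-\frac1p)E_{\Pi\setminus\Pi_0}$.
\end{proof}

Define two line bundles on $\cZ$ by
\begin{align*}
\tau&=\tfrac1p(D_1+D_2-D_3-D_4)-\tfrac{n^2}{3p}(\Phi_1+\Phi_2-\Phi_3-\Phi_4),\\
\tau'&=\tfrac12D''-\Gamma_0+E_{\Pi_0},\qquad\text{where }\Gamma_0\in\Pic X
\text{ and }2\Gamma_0\sim C_X+M_X-B .
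\end{align*}
On $X$ one has $3D_i+M_X\sim n^2\Phi_i$. Hence $p\tau\sim\sum\mp E_x$, summed over
$\Pi\setminus\Pi_0$, with the minus sign on $D_1+D_2$. Also $2\tau'\sim B-E_{\Xi\setminus\Pi_0}$.
So both classes are small. Put $(d_1,d_2,d_3,d_4)=(p,p,2,2)$, $k_i=(100p)^i$, and
\begin{equation}\label{eq:L}
\begin{gathered}
L_1=\tau+k_1Q,\qquad L_2=\tau+k_2Q,\qquad
L_3=\tau'+k_3Q-a_0N_X-\sum_{x\in\Pi_2}b_xE_x,\\
L_4=\tau'+k_4Q+\lambda B-\sum_{x\in\Pi_2\cup\Pi_\eta}c_xE_x,\qquad F=\sum_{j=1}^ea_jF_j .
\end{gathered}
\end{equation}
Here $b_x\in\{0,1\}$ and $c_x\in\{0,1,2\}$; the $a_j$ are bounded nonnegative integers; and
$\lambda\ge0$ is an integer with $\lambda/m^2$ bounded. These parameters are chosen in
\S\ref{sec:proof} and do not depend on $\eta$. In particular, for $x\in\Pi_\eta$ the number $c_x$
is attached to the bidisc.

Apart from $\lambda B$, each $L_i$ differs from $k_iQ$ by at most three small classes. By Lemma
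\ref{lem:J}(c) the $L_i$ are nef, and
\begin{equation}\label{eq:scale}
L_i-2\sum_{j<i}(d_j-1)L_j-5Q\quad\text{is nef for }1\le i\le4 .
\end{equation}
Finally put
\[
W=K_\cZ+\tfrac{16}5H+\sum_i(d_i-1)L_i .
\]
Then $W-J$ is ample, being the sum of $\sigma^*W_0$, of $J-E_\Xi$, and of a nef class. We take $s$
so large that $K_\cZ$ is big. This is possible because $K_\cZ^2=W_0^2+O(s^2m^4)$ and
$K_\cZ\cdot B=W_0\cdot B+O(m^2)$, with constants independent of $s$.

\section{The covering construction}\label{sec:cover}

In the next definition $Y$ and $\rho$ are allowed to vary.

\begin{definition}\label{def:tower}
Let $S$ be a normal projective surface with at most rational double points. A \emph{tower of type
$\eta$} on $S$ is a sequence of finite morphisms
\[
S=Y_4\to Y_3\to Y_2\to Y_1\to Y_0=\cZ_\eta\times_{\PP^2}Y
\]
with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $Y$ is a normal Gorenstein surface, and $\rho:Y\to\PP^2$ is finite of degree $e$ with
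$\rho^*H\equiv5K_Y$. It is \'etale over $o$, and the points over $o$ are numbered, so that $F$ is
defined.
\item $Y_i$ is defined by a monic equation of degree $d_i$ in the total space of $\cL_i$ over
$Y_{i-1}$. Here $\cL_i=\OO(L_i)\otimes P_i$ for $i\le3$ and $\cL_4=\OO(L_4-F)\otimes P_4$, with
$P_i\in\Pic^0(Y)$.
\end{enumerate}
\end{definition}

The map $g:S\to\cZ$ is finite and flat of degree $d=4p^2e$. By flatness all the $Y_i$ are normal,
and hence so is $X_Y$. Adjunction gives
\begin{equation}\label{eq:K}
K_S\equiv W-F .
\end{equation}
The class $B-F_j=(B-N_X)+\sum_{i\ne j}F_i$ is nef, hence so is $J-F$. Thus $K_S$ is ample.

Now return to the surface $Y$ of \S\ref{ss:data}, take the $P_i$ trivial, and put
$Z_Y=Z\times_{\PP^2}Y$. This surface is nonsingular and birational to $Y$, and $D$ pulls back to a
simple normal crossing divisor on it. By \eqref{eq:L}, for any prescribed $x\in\Xi$ the bundle
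$\cL_i^{d_i}$ is a sum of classes of the forms
\begin{equation}\label{eq:factors}
J-E_{\Xi'}\ \ (x\notin\Xi'),\qquad B,\qquad B-N_X,\qquad B-F_j,\qquad B-E_x .
\end{equation}
Indeed it contains $2d_ik_i$ copies of $J$, while the exceptional curves are subtracted with
coefficients between $0$ and $d_ik_i+5$. One spare copy of $J$ supplies the boundedly many classes
of the last three kinds. So $\cL_i^{d_i}$ is base point free and big on $Z_Y$.

\begin{construction}\label{constr:S}
Choose sections $s_i$ of $\cL_i^{d_i}$ on $Z_Y$ with smooth divisors $\Delta_i$, such that
$D+\sum\Delta_i$ has simple normal crossings. Let $S_\eta$ be defined over $Y_0$ by the equations
$w_i^{d_i}=s_i$. Its deformation type does not depend on the sections.
\end{construction}

\begin{proposition}\label{prop:S}
$S_\eta$ is a nonsingular projective surface with a tower of type $\eta$. Its canonical class is
ample, and $\pi_1(S_\eta)\simeq G$.
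\end{proposition}

\begin{proof}
Let $h',h''$ be local equations of $D',D''$. Locally over $Z_Y$, the stack $S_\eta$ is the
quotient by $\mu_p\times\mu_2$ of
\begin{equation}\label{eq:chart}
u^p=h',\qquad v^2=h'',\qquad w_i^{d_i}=s_i\quad(1\le i\le4).
\end{equation}
This is smooth by transversality. The group $\mu_p$ acts faithfully on each of $u,w_1,w_2$, and
$\mu_2$ on each of $v,w_3,w_4$. There are no triple points, so the action is free. Thus $S_\eta$
is a nonsingular surface. It is connected, since the meridians $\gamma_i$ of the $\Delta_i$
generate the Galois group $\Gamma=\prod\mu_{d_i}$ of $S_\eta\to Y_0$.

We claim that every meridian of $D$ is trivial in the orbifold group $\pi_1(Y_0)$, so that
$\pi_1(Y_0)=\pi_1(Z_Y)\simeq G$. Each $E_x$ lifts to $e$ disjoint copies in $Z_Y$, and each
component of the preimage of a curve maps onto that curve. So the following relations apply to all
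components on $Z_Y$.

For $x\in\Pi_1$ the sphere $E_x$ meets $D$ in two points, one on $C$ and one on $D'$. The two
meridians are inverse to each other and have orders dividing $2$ and $p$, so both are trivial. The
spheres over $\Pi_0$ then kill the meridians of $M$. In each $\wt D_i$ at most $|\Sigma_1|m^2$
components remain. Each of them contains $s^2m^2$ points of $A[n]$ and meets a curve of another
family only once. Since $s^2>3|\Sigma_1|$, it passes through a $4$-point $x$ at which the other
three meridians are already trivial. The relation given by the punctured sphere $E_x$ kills its
meridian too. This proves the claim.

Let $\mathcal G=\pi_1([S_\eta/\Gamma])$, an extension of $\Gamma$ by $\pi_1(S_\eta)$. The kernel
of $\mathcal G\to\pi_1(Y_0)$ is normally generated by the $\gamma_i$. The $\Delta_i$ are smooth of
positive square, so the kernel of
\[
\pi_1\big(Z_Y\setminus(D\cup\textstyle\bigcup\Delta_i)\big)\longrightarrow\pi_1(Z_Y\setminus D)
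\]
is abelian by \cite[Prop.~3.27]{Nor}. The centraliser of $\gamma_i$ contains this kernel, and it
contains the group of the circle bundle around the open part of $\Delta_i$. The latter maps onto
$\pi_1(Z_Y\setminus D)$ by the Lefschetz theorem for a general member of a big base point free
system \cite[Thm.~1.1]{FuL}. So the $\gamma_i$ are central. The kernel of $\mathcal G\to G$ then
has order at most $\prod d_i$, and maps isomorphically onto $\Gamma$. Hence
$\pi_1(S_\eta)\simeq G$.
\end{proof}

\begin{proposition}\label{prop:diffeo}
The $2^r$ surfaces $S_\eta$ are orientedly diffeomorphic.
\end{proposition}

\begin{proof}
It is enough to change one sign, belonging to a bidisc $\fB$. Let $\mathfrak D$ be the connected
set of $a\in\CC$ such that $0<|a|<\frac32|\delta|$ and neither of $(\pm a,0)$ is a $4$-point. Let
$Z_a$ be defined like $Z_Y$, with $(a,0)$ blown up in place of $(\delta,0)$. All our line bundles
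extend over this holomorphic family, with the same coefficients on the exceptional curves. We move
$C$ smoothly so that it follows the point $(a,0)$.

Let $\beta:\fB\to[0,1]$ be a smooth function supported in the interior. On
$\{|y|\le15|\delta|^2\}$ we require that it depend only on $x$, equal $1$ for $|x|\le2|\delta|$,
and have derivative $O(1/|\delta|)$. In the equation of $C_X$ replace the local factor
$y-x^2+\delta^2$ by
\[
y-x^2+(1-\beta)\delta^2+\beta a^2 .
\]
For $a=\pm\delta$ nothing changes. For every $a$ the zero set in $\fB$ is a graph over the
$x$-disc, of slope $O(|\delta|)$. For $s$ large it is therefore transversal to $D_2,D_3,D_4$. It
meets $\{y=0\}$ only at $(\pm a,0)$; there it is holomorphic and the intersection is transversal.
In particular it misses the $4$-points. We obtain a smooth section $h''_a$ of the line bundle
$\OO(D'')$ on $Z_a$. Let $\mathcal K_a$ be the part of its zero set over $\fB$.

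Suppose that holomorphic sections $s_i$ on $Z_a$ satisfy:
\begin{enumerate}[label=\textup{(\roman*)}]
\item no $s_i$ vanishes at a point of $\mathcal K_a$;
\item the $\Delta_i$ are smooth, $D'+M+\sum\Delta_i$ has simple normal crossings, and so does its
sum with $C$ outside the interior of $\fB$.
\end{enumerate}
Then the charts \eqref{eq:chart}, with $h''_a$ in place of $h''$, define a closed oriented smooth
$4$-manifold. Along a smooth path of such data these manifolds form a proper submersion. By
Ehresmann's theorem it suffices to find such a path from $a=\delta$ to $a=-\delta$.

Decompose $\cL_i^{d_i}$ as in \eqref{eq:factors}, with $x$ the moving point. The tensor products
of the spaces of sections of the factors, summed over $i$, form a vector bundle
$\mathcal V\to\mathfrak D$. Each fibre generates the bundles $\cL_i^{d_i}$. Both conditions are
open in $\mathcal V$. By Bertini's theorem, (ii) holds outside a nowhere dense analytic subset of
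$\mathcal V$, and on a dense subset of each fibre.

By Lemma \ref{lem:J}(b) and the choice of $U$, each factor other than $B-E_x$ has a section
without zeros over $\fB$. For $B-E_x$ take the $\varphi_2$-fibre through $(a,0)$ plus the fixed
member of $|B-\Phi_2|$. This fibre meets the graph only at $(a,0)$, and transversally, so its
strict transform misses $\mathcal K_a$. The products of these sections satisfy (i), and can be
chosen continuously along an arc from $\delta$ to $-\delta$. Hence one connected component of the
open set (i) meets the fibres over both $\delta$ and $-\delta$. The locus in this component where
(ii) holds is still connected and still meets both fibres.
\end{proof}

\section{Persistence of towers}\label{sec:persist}

The aim of this section is the following statement, together with a bound on the number of types
that one surface can have.

\begin{theorem}\label{thm:persist}
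The canonical model of every surface deformation equivalent to $S_\eta$ has a tower of type
$\eta$.
\end{theorem}

\subsection{Vanishing}
Let $\mathcal P\subset\Pic\cZ$ be generated by $\Pic X$, by $\tau$ and $\tau'$, and by the $E_x$
with $x\in\Xi$. Its elements have degree $0$ on $E_x$ for every $4$-point $x\notin\Xi$.

We use two remarks. First, $H^0$ and $H^1$ of a subsheaf inject into those of the ambient sheaf if
the quotient has no sections. Second, if $V$ is a vector bundle and $V^\vee(\Gamma)$ is globally
generated, then wedging with $\det V$ gives an exact sequence of bundle maps of constant rank
\begin{equation}\label{eq:cramer}
0\to V\to\OO(\Gamma)^{\oplus\alpha}\to\OO(\Gamma')^{\oplus\beta},\qquad
\Gamma'=\Gamma+\det(V^\vee(\Gamma)).
\end{equation}

\begin{lemma}\label{lem:van}
If $L\in\mathcal P$ and $L-3Q$ is nef, then
$H^i(\cZ,\OO(-L))=H^i(\cZ,\Theta_\cZ(-L))=0$ for $i=0,1$.
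\end{lemma}

\begin{proof}
The direct image of $\OO(-L)$ on $Z$ is $\OO(-\lceil L\rceil)$, which gives the first claim. The
direct image of $\Theta_\cZ(-L)$ is $\Theta_Z(-\log D_L)(-\lceil L\rceil)$. Here $D_L$ omits from
$D$ those components along which the fractional part of $L$ is the inverse of the root order. This
is checked in the chart $u^p=h'$, $v^2=h''$, as for abelian covers \cite{Par91}.

If a component $\Gamma$ of $D$ has coefficient $\theta<1$ in $\lceil L\rceil-L$, then
$\Gamma^2-\lceil L\rceil\cdot\Gamma\le(1-\theta)\Gamma^2<0$. By the first remark we may therefore
drop any components from $D_L$. Note also that $\lceil L\rceil\cdot E_x\ge3$ for $x\in\Xi$. Let
$j$ be the coefficient of $\tau$ in $L$.

Suppose $p\nmid j$. The coefficients of $\lceil L\rceil-L$ along $D_1,\dots,D_4$ are
$\theta,\theta,1-\theta,1-\theta$ for some $0<\theta<1$. Hence $\lceil L\rceil\cdot E_x\ge2$ for
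every exceptional curve of $Z\to X$. Drop all of $D_L$. The quotient of the pullback of $\Theta_X$
by $\Theta_Z$ is $\bigoplus\OO_{E_x}(1)$, which has no sections after the twist. It remains to
treat the pullback of $\Theta_X$. Apply \eqref{eq:cramer} to this fixed bundle: the classes
$\Gamma,\Gamma'$ are small, so $L-\Gamma$ and $L-\Gamma'$ are nef and big.

Suppose $p\mid j$. Then $D'\subset D_L$, and we keep only $D'$. There are inclusions
\[
\Theta_Z(-\log D')\subset\Theta_Z(-\log(D'+E_\Pi))(E_\Pi)
\subset\sigma^*\Theta_{Z_0}(-\log D')(E_\Pi).
\]
The quotients are filtered by line bundles of degree at most $1$ on the curves $E_x$, $x\in\Pi$,
so they have no sections after the twist. Let $E^\flat$ be the sum of the $E_x$ over the
$4$-points outside $\Xi$. On these curves $\lceil L\rceil$ has degree $0$, and their normal
bundles $\OO(-1)$ have no cohomology. So we may replace $D'$ by $D'+E^\flat$. On $Z_0$ we have
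\[
\Theta(-\log(D'+E^\flat))\subset\Theta(-\log\partial)(M+E_\Sigma).
\]
The quotient is a line bundle on $M+E_\Sigma$, of degree $-5$ on the components of $M$ and $-3$ on
the others. Pull it back to $Z$ and twist by $E_\Pi-\lceil L\rceil$. The degree is then negative
on every component of its reduced support; on a component of $M$ it is at most $-5+1+2$. We are
left with $\sigma^*\Theta(-\log\partial)(M_X+E_\Xi-\lceil L\rceil)$. Since $M_X+E_\Xi$ is small,
Lemma \ref{lem:hirz}(b) applies.
\end{proof}

\begin{lemma}\label{lem:towervan}
Given any tower, let $\cA_i$ be the direct image of $\OO_{Y_i}$ on $\cZ$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $1\le i\le4$ and $0\le j\le2$, the bundle
$\mathcal Hom(\cA_{i-1}^{\otimes j},\cA_i/\cA_{i-1})$ has $H^0=H^1=0$.
\item $H^1(S,g^*\Theta_\cZ)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho$ also for the map $X_Y\to X$. Let $P$ be a line bundle on $X_Y$ numerically equivalent
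to $0$ or to $F$. By duality and the vanishing theorem on $X_Y$, the bundle $(\rho_*P)^\vee$ is
$k$-regular with respect to $B$ as soon as $(k-2)B-K_X-P$ is ample. This holds for a bounded $k$,
independent of $Y$. The determinant of $\rho_*P$ lies in a bounded finite set, since the
discriminant of $Y\to\PP^2$ has degree $16e/5$. Moreover
$\rho_*P\simeq\bigwedge^{e-1}(\rho_*P)^\vee\otimes\det\rho_*P$. Hence any tensor product $V$ of at
most three such bundles or their duals has a sequence \eqref{eq:cramer} with $\Gamma,\Gamma'$
small. By Lemma \ref{lem:van}, both $V(-L)$ and $\Theta_\cZ\otimes V(-L)$ have $H^0=H^1=0$
whenever $L\in\mathcal P$ and $L-5Q$ is nef.

As an $\OO_{Y_{i-1}}$-module, $\OO_{Y_i}=\bigoplus_{0\le k<d_i}\cL_i^{-k}$. By \eqref{eq:scale}
the bundles in (a) are direct sums of bundles $V(-L)$ of the kind just considered. This proves
(a), and reduces (b) to the vanishing of
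\[
H^1(\cZ,\Theta_\cZ\otimes\cA_0)=H^1(Z,\Theta_Z(-\log D)\otimes\rho_*\OO_Y).
\]

On $\PP^2$ write $\rho_*\OO_Y=\OO\oplus\cE^\vee$. Following \cite{Laz}, we observe that
$H^1(\cE(-2))$ is dual to a summand of $H^1(Y,-H)=0$, and $H^2(\cE(-3))$ is dual to
$H^0(\cE^\vee)=0$. So $\cE(-1)$ is $0$-regular and has a linear presentation. Dually,
\[
0\to\cE^\vee\to\OO(-1)^{\oplus\alpha}\to\OO^{\oplus\beta}
\]
is exact, with maps of constant rank. It is thus enough to show that $\Theta_Z(-\log D)(-kH)$ has
$H^0=H^1=0$ for $k=0,1$.

The bundle $\Theta_Z(-\log D)$ contains $\sigma^*\Theta_{Z_0}(-\log(\partial+C))$, with quotient
$\bigoplus\OO_{E_x}(-1)$, and $H\cdot E_x=0$. So we may pass to $Z_0$. There
$\Theta(-\log(\partial+C))\subset\Theta(-\log\partial)$ has quotient $\OO_C(C)$, of negative
degree. Now apply Lemma \ref{lem:hirz}(a) for $k=0$ and Lemma \ref{lem:hirz}(b) for $k=1$.
\end{proof}

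\subsection{Deformation and specialisation}
For a flat projective family with normal fibres and constant $h^1(\OO)$ over a discrete valuation
ring, $\Pic^0$ is an abelian scheme, open and closed in $\Pic$ \cite[\S5]{Kle}. This applies to
families $\cS$ of canonical models. It also applies to the flat families $\cY$ below. Indeed
$H^1(\OO)$ of a fibre of $\cY$ is a direct summand of that of the fibre of $\cS$, and both
summands have upper semicontinuous dimension. The subscript $\spe$ denotes a special fibre.

\begin{proposition}\label{prop:open}
Let $\cS$ be a flat family of canonical models over $R=\CC[[t]]$. If $\cS_\spe$ has a tower of
type $\eta$, then so does the geometric generic fibre.
\end{proposition}

\begin{proof}
We extend the data order by order, and algebraise by Grothendieck's existence theorem; for stacks
see \cite[Appendix~A]{AV}. Since $\cZ$ is smooth, the obstructions to extending $g$ lie in
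$H^1(g^*\Theta_\cZ)=0$. We obtain a finite flat morphism $\cS\to\cZ_R$, and so a deformation of
the algebra $\cA_4$.

Suppose $\cA_i$ has been deformed. By Lemma \ref{lem:towervan}(a) with $j=1$, the subbundle
$\cA_{i-1}$ extends. By the cases $j=0$ and $j=2$, the extension contains $1$ and is closed under
multiplication. We thus get morphisms $\cS=\cY_4\to\dots\to\cY_0$, flat by the fibrewise
criterion. The derived direct image of $\OO_\cZ$ on $\PP^2$ is $\OO_{\PP^2}$. Hence the deformed
bundle $\cA_0$ and its multiplication are pulled back from $\PP^2_R$. That is,
$\cY_0=\cZ\times_{\PP^2}\cY$ for a finite flat deformation $\cY\to\PP^2_R$ of $\rho$. The
conditions in Definition \ref{def:tower}(1) pass to its generic fibre.

The obstructions to extending the subbundle $\cL_i^{-1}\subset\OO_{Y_i}/\OO_{Y_{i-1}}$ over
$\cY_{i-1}$ lie in the groups $H^1(Y_{i-1},\cL_i^{-k})$ with $1\le k\le d_i-2$. These vanish by
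Lemma \ref{lem:towervan}(a). Lift the extension to $\OO_{\cY_i}$ by the trace splitting. By
Nakayama's lemma it generates this algebra, which is therefore given by a monic equation. Finally,
$H^1(\OO_Y)\to H^1(\OO_{Y_{i-1}})$ is bijective by Lemma \ref{lem:towervan}(a), and the map on
$H^2$ is split injective. So the deformation of $\cL_i$ comes from a deformation of $P_i$ on
$\cY$, which remains in $\Pic^0$.
\end{proof}

\begin{proposition}\label{prop:closed}
Let $R$ be the local ring of a point on a smooth complex curve, and let $\cS$ be a flat family of
canonical models over $R$. If the geometric generic fibre has a tower of type $\eta$, then so does
$\cS_\spe$.
\end{proposition}

\begin{proof}
We make finite base changes freely, so the tower is defined on the generic fibre $S$. Let $t$ be a
uniformiser. Let $\overline\cS$ be the normalisation of $Z_R$ in the function field of $S$, and
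let $\cY$ be the normalisation of $\PP^2_R$ in that of $Y$.

\emph{Step 1: $\cS$ and $\overline\cS$ are isomorphic in codimension one.}
We use weight functions, as in \cite{MN}. Since $K_\cZ$ is big, there is a nonzero
$\omega\in H^0(\cZ,kK_\cZ)$ for some $k>0$. For a divisorial valuation $v$ of the function field
of $Z_R$ or of $\cS$, with $v(t)>0$, put
\[
\operatorname{wt}(v)=\frac{\ord_v\big(\omega\wedge(dt/t)^{\otimes k}\big)+k}{v(t)} .
\]
By the Hurwitz formula, a valuation and its restriction to the smaller field have the same weight.
The pair $(Z_R,\,Z_\spe+(1-\frac1p)D'_R+\frac12D''_R)$ is plt. So on $Z_R$ the weight is
nonnegative, and vanishes only for $Z_\spe$.

The pair $(\cS,\cS_\spe)$ is plt by inversion of adjunction, and $g^*\omega$ is regular on $S$. So
on $\cS$ the weight attains its minimum only at $\cS_\spe$. That minimum is $0$, and it is
attained by every extension of the valuation of $Z_\spe$. Hence $\cS_\spe$ is the only such
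extension. In particular $\overline\cS_\spe$ is irreducible, generically reduced, and birational
to $\cS_\spe$.

\emph{Step 2: $\cY$ is \'etale over $\{o\}\times\Spec R$.}
Otherwise, by purity, the discriminant divisor of $\cY\to\PP^2_R$ passes through the point $o$ of
the special fibre. Let $\mathfrak d$ be the discriminant divisor of $\overline\cS\to Z_R$. It has
no vertical component, by Step 1. It contains $4p^2$ times the pullback of the discriminant of
$\cY$, and in addition $d(1-\frac1p)N_R$. So the coefficient of $N$ in $\mathfrak d|_{Z_\spe}$ is
at least $4p^2+d-4pe\ge d$, since $p>e$.

Let $V$ be the normalisation of $\overline\cS_\spe$. The map $\overline\cS\to Z_R$ is flat in
codimension two, so the discriminant of $V\to Z$ is at most $\mathfrak d|_{Z_\spe}$. Its
coefficients are at most $d-1$. Put $\bar a=\frac1e\sum_{j\ge1}a_j$ and $W'=W-\bar aN_X$. This
class is ample, with $W'\cdot N\ge m^2$. By \eqref{eq:K} we have $K_S\equiv W'-F'$, where
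$F'=F-\bar aN_X$ is orthogonal to all classes from $Z$. Thus $\gamma=dW'^2-K_S^2$ is nonnegative
and bounded. The Hurwitz formula gives
\[
K_V\cdot W'\le K_S\cdot W'-N\cdot W'\le dW'^2-m^2 .
\]
On the other hand, the Hodge index theorem on a common resolution of $V$ and the canonical model
$\cS_\spe$ gives
\[
K_V\cdot W'\ge K_{\cS_\spe}\cdot W'\ge\sqrt{K_S^2\cdot dW'^2}\ge dW'^2-\gamma .
\]
For $m$ large this is a contradiction.

\emph{Step 3: $g$ extends to a finite morphism $\cS\to\cZ_R$.}
By Step 2 the $F_j$ extend to disjoint Cartier divisors on $X\times_{\PP^2}\cY$. So $W-F$ is an
ample $\QQ$-Cartier class on $\overline\cS$. A multiple of $W-F-K_S$ lies in $\Pic^0(S)$, and
extends to a numerically trivial line bundle on $\cS$. So $W-F$ is $\QQ$-Cartier and ample on
$\cS$ as well. By Step 1 its section rings on the two models agree. Hence $\cS=\overline\cS$.

The normalisation of $\cZ_R$ in the function field of $S$ is a stack with coarse space $\cS$. Its
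charts are \'etale over $S$ and over the generic point of $\cS_\spe$. At the codimension one
points of $\cS_\spe$ the scheme $\cS$ is regular. At its closed points it has hypersurface
singularities of dimension three. Purity holds in both cases \cite[Exp.~X, Thm.~3.4]{SGA2}. So the
charts are \'etale over $\cS$, and the stack equals $\cS$.

\emph{Step 4: the base of the tower.}
Let $\cY_i$ be the normalisation of $\cZ_R$ in the function field of $Y_i$. The trace makes
$\OO_{\cY_i}$ a direct summand of $\OO_\cS$ as an $\OO_{\cY_i}$-module. Hence $\cY_i$ is flat over
$\cZ_R$, with integral normal special fibre. In the same way, the normalisation of $Z_R$ in the
function field of $Y$ is given by a locally free algebra $\cA$ with $\cA_\spe$ normal.

Factor $Z\to\PP^2$ into blow-downs, and let $\pi$ be the first one, contracting a curve $E$. On
the generic fibre $\cA$ is a pullback from $\PP^2$, so $\cA_\spe|_E$ has degree $0$. The
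Grauert--Riemenschneider theorem for the normal surface $\Spec\cA_\spe$ gives
$R^1\pi_*(\cA_\spe^\vee\otimes\omega_Z)=0$. Hence $H^1(E,\cA_\spe^\vee|_E(-1))=0$, and
$\cA_\spe|_E$ is trivial. So $\cA$ is the pullback of a locally free algebra, whose special fibre
$\pi_*\cA_\spe$ is again normal.

Repeating this, we find that $\cY$ is flat over $\PP^2_R$ with normal special fibre. The stack
$\cZ\times_{\PP^2}\cY$ is Cohen--Macaulay, with normal generic fibre and generically reduced
special fibre. It is therefore normal, and equals $\cY_0$.

\emph{Step 5: the equations.}
The $P_i$ extend over $\cY$ inside $\Pic^0$, so the $\cL_i$ extend. Translate the tautological
section $w_i$ so that its trace over $Y_{i-1}$ is zero. Multiply it by a power of $t$ so that it
is regular on $\cY_i$ and nonzero on the special fibre. Having trace zero, its restriction is not
defined over the function field of $\cY_{i-1,\spe}$. As $d_i$ is prime, it generates the function
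field of $\cY_{i,\spe}$.

The characteristic polynomial of $w_i$ defines a finite flat cover of $\cY_{i-1}$ in the total
space of $\cL_i$. This cover is Cohen--Macaulay, with normal generic fibre and generically reduced
special fibre. So it is normal, and equals $\cY_i$. Now $\cS\to\cY_0$ is flat and $\cS$ is
Gorenstein. Hence the fibres of $\cY_0\to\cZ_R$, which are those of $\cY\to\PP^2_R$, are
Gorenstein. So $\cY$ is Gorenstein, and the relation $\rho^*H\equiv5K_Y$ specialises.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:persist}]
By \cite{Gie}, the canonical models of deformation equivalent surfaces are joined by a chain of
flat families of canonical models over smooth connected curves. Suppose that one closed fibre of
such a family has a tower. By Proposition \ref{prop:open}, the generic fibre has one over an
algebraically closed extension of the function field of the curve. Spreading out and specialising,
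it has one over the algebraic closure of that function field. By Proposition \ref{prop:closed},
every closed fibre has one.
\end{proof}

\subsection{Counting types}

\begin{proposition}\label{prop:count}
A surface $S=S_\eta$ has towers of at most $m^{O(1)}$ different types.
\end{proposition}

\begin{proof}
Consider a second tower on $S$, with data $\rho':Y'\to\PP^2$, and let $H'$ be the corresponding
pullback of a line. We have $K_S\cdot H=K_S\cdot H'=O(m^2)$, and $K_S^2$ is at least a positive
constant times $m^4$. By the Hodge index theorem $(H+H')^2$ is bounded, and so is $H\cdot H'$.

For $k<m^2$ the bundles $\OO(kH)\otimes\cL_i^{-j}$ with $j\ge1$ have negative degree against $H$.
Hence $H^0(S,kH)=H^0(Y,kH)$. The field $\CC(Y')$ is generated by ratios $u$ of sections of a
bounded multiple of $H'$. Indeed, in the notation of Lemma \ref{lem:towervan},
$\cE^\vee\otimes\det\cE$ is globally generated. The polar divisor of such a $u$ has bounded degree
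against $H$. Multiplying $u$ by the equation of the direct image of this divisor in the first
plane gives a section of $kH$ with $k$ bounded. So $u\in\CC(Y)$. Comparing degrees,
$\CC(Y')=\CC(Y)$.

The minimal resolution of $Y'$ maps to the minimal surface $Y$. On it, the pullback of $K_{Y'}$ is
the pullback of $K_Y$ plus an effective divisor. Both pullbacks are nef with square $e/25$, so the
effective divisor is zero by the Hodge index theorem. As $K_Y$ and $K_{Y'}$ are ample, $Y'=Y$.

The branch curve of $S\to Y$ has degree at most $K_S\cdot H$, hence $O(m^2)$ components. For
$i=1,2$ fix three smooth cubics belonging to $D_i$. Their pullbacks by $\rho'$ are reduced,
because the base of the second tower is normal. They are therefore contained in this branch curve,
and they have bounded degree. This leaves $m^{O(1)}$ possibilities for the six divisors. A
rational function is determined by three of its fibres, and
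$(\varphi_1,\varphi_2):X\to\PP^1\times\PP^1$ has degree $3$. So there are $m^{O(1)}$ possibilities
for the second morphism $S\to X$. This morphism determines the type, since the blown-up points are
exactly those over which its fibre is a curve.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Put $\mathbf v=(\chi(\OO_{S_\eta}),K_{S_\eta}^2)\in\ZZ^2$; it does not depend on $\eta$. By
Construction \ref{constr:S},
\begin{equation}\label{eq:chern}
c(\Theta_{S_\eta})=\frac{c(\Theta_\cZ)\,c(\Theta_Y)}{c(\Theta_{\PP^2})}
\prod_{i=1}^4\Big(1-(d_i-1)\cL_i+d_i(d_i-1)\cL_i^2\Big),
\end{equation}
where $c_2(\Theta_\cZ)$ is the orbifold Euler number. In particular, suppose we subtract
$\sum u_j\Gamma_j$ from $\cL_4$. Here the $\Gamma_j$ are orthogonal classes of square $-1$ on
$Z_Y$, with $\cL_4\cdot\Gamma_j=l$ and $(W-L_4)\cdot\Gamma_j=k$ for all $j$. Then the invariants
change by
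\begin{equation}\label{eq:step}
\Delta\chi=-p^2\Big((k+2l)\sum u_j+\sum u_j^2\Big),\qquad
\Delta(K^2-4\chi)=-4p^2k\sum u_j .
\end{equation}
The same holds with the indices $3$ and $4$ exchanged.

Apply this to the $e$ curves over a point $x\in\Pi_\eta$. There $k>0$ and $l$ depend only on $p$.
So changing $c_x$ from $0$ to $1$, or from $0$ to $2$, adds to $\mathbf v$ fixed linearly
independent vectors $\mathbf v_1$, $\mathbf v_2$. They span a sublattice $\Lambda\subset\ZZ^2$ of
finite index, depending only on $p$ and $e$.

\begin{lemma}\label{lem:cong}
Fix $m$, $\lambda$ and the $c_x$ for $x\in\Pi_\eta$. The remaining parameters can be chosen so
that $\mathbf v$ lies in any prescribed class modulo $\Lambda$, with $|\Pi_2|$ and the $a_j$
bounded in terms of $p$ and $e$.
\end{lemma}

\begin{proof}
Write the index of $\Lambda$ as $qq'$, where $q$ is prime to $2p$ and $q'$ divides a power of
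$2p$. Begin with all $a_j=0$.

\emph{Modulo $q'$.} Add a point $x$ to $\Pi_2$. Put $l_i=L_i\cdot E_x$, $l_i'=(d_i-1)l_i$ and
$l_0'=K_\cZ\cdot E_x=\frac12-\frac1p$. The orbifold Euler number increases by $\frac{p+1}{2p}$, so
\eqref{eq:chern} gives
\[
\Delta c_1^2=-d\Big(\sum_{i=0}^4l_i'\Big)^2,\qquad
\Delta c_2=d\Big(\frac{p+1}{2p}-\sum_{0\le i<j\le4}l_i'l_j'-\sum_{i=1}^4d_il_il_i'\Big).
\]
Here $l_3,l_4\in\frac12+\ZZ$. Also $l_1,l_2\in\pm\frac1p+\ZZ$, according as $x$ lies on $D_1$ or
on $D_3$. The choice of $D_1$ or $D_3$ and of $b_x,c_x\in\{0,1\}$ gives eight increments of
$\mathbf v$, which depend only on $p$ and $e$.

Modulo $p$, the pair $(\Delta c_1^2,\Delta c_2)$ equals $-4e(9,3)$ on $D_1$ and $-4e(1,-1)$ on
$D_3$. These are independent, as $p>e>3$. Next, $\Delta K^2$ is odd, since $e$ and $2p\sum l_i'$
are odd. The mixed second difference of $(\Delta c_1^2,\Delta c_2)$ in $(b_x,c_x)$ is $(-2d,-d)$.
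It corresponds to the increment $(-p^2e,-8p^2e)$ of $\mathbf v$, with odd $\chi$ and even $K^2$.
So the eight increments generate $\ZZ^2$ modulo $p$ and modulo $2$, hence modulo $q'$. Using each
of them fewer than $q'$ times, we reach any class modulo $q'$.

\emph{Modulo $q$.} We take all the $a_j$ to be multiples of $2q'$ in $[0,2qq')$. Their residues
modulo $q$ are then arbitrary. They do not affect $\mathbf v$ modulo $q'$, because the numbers
$k,l$ in \eqref{eq:step} lie in $\frac1{2p}\ZZ$. First choose $a_0$ so that
$k=(W-L_4)\cdot N_X$ is congruent to $1$ modulo $q$ in $\ZZ[\frac1{2p}]$. Then apply
\eqref{eq:step} with $\Gamma_j=F_j$. It shows that any class modulo $q$ is reached, provided
$\sum_{j\ge1}a_j$ and $\sum_{j\ge1}a_j^2$ can be prescribed modulo $q$. Since $e\ge9$, we may take
\[
(a_1,\dots,a_e)\equiv(\alpha,u_1,-u_1,\dots,u_4,-u_4,0,\dots,0)\pmod q .
\]
The two sums are $\alpha$ and $\alpha^2+2\sum u_i^2$. They are arbitrary by the four squares
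theorem, as $q$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with $c_x=1$ on $\lfloor r/3\rfloor$ bidiscs, $c_x=2$ on another $\lfloor r/3\rfloor$, and
$c_x=0$ on the rest. In \eqref{eq:chern} the classes coming from $X$, apart from $\lambda B$, have
the form $m^2\Gamma+O(1)$ with $\Gamma$ fixed. The numbers of blown-up points of each kind, the
genus of $C$ and the number $C\cdot D'$ all have limits after division by $m^4$. Therefore
\begin{equation}\label{eq:asym}
\mathbf v=m^4\,\mathbf w(\lambda/m^2)+o(m^4),
\end{equation}
where $\mathbf w(t)$ is a pair of quadratic polynomials. The estimate is uniform for bounded
$\lambda/m^2$, and the choices in Lemma \ref{lem:cong} affect only the error term. Both entries of
$\mathbf w(t)$ are positive for $t\ge0$, since $9\chi\ge K^2\ge dW_0^2$.

For $\lambda=0$, Lemmas \ref{lem:hirz}(c) and \ref{lem:J}(c) give
\[
\frac{c_1^2}{d}=\Big(1-\frac4{3p^2}\Big)s^4m^4+O(s^2m^4),\qquad
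\frac{c_2}{d}=\frac13s^4m^4+O(s^2m^4),
\]
with constants independent of $s$. For the second formula note that $Z$ has Euler number
$n^4/3+O(m^4)$, that $D'$ and $D''$ have Euler numbers $24$ and $O(m^4)$, and that
$D'\cdot D''=O(s^2m^4)$. Choose $p$, and then $s$, so large that the ratio $K^2/\chi$ of
$\mathbf w(0)$ exceeds $9-\varepsilon$. As $t\to\infty$ we have
$\mathbf w(t)\sim dB^2t^2(\frac14,1)$. So we may fix $t_1$ such that the ratio of
$\mathbf w(t_1)$ is less than $4+\varepsilon$.

Let $(\chi,K^2)$ be as in the theorem. By continuity $(\chi,K^2)=\xi^4\mathbf w(t)$ for some
$t\in[0,t_1]$ and $\xi>0$. Let $m$ be an odd integer nearest to $\xi$, and put
$\lambda=\lfloor tm^2\rfloor$. By Lemma \ref{lem:cong} and \eqref{eq:asym} we can arrange that
\[
(\chi,K^2)-\mathbf v=n_1\mathbf v_1+n_2\mathbf v_2
\]
with integers $n_1,n_2$ which are $o(m^4)$. For $\chi$ large we have $|n_i|<r/6$. Changing the
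numbers of bidiscs with $c_x=1$ and $c_x=2$ by $n_1$ and $n_2$ gives $\mathbf v=(\chi,K^2)$.

By Propositions \ref{prop:S} and \ref{prop:diffeo}, the $2^r$ surfaces $S_\eta$ have these
invariants, ample canonical class and fundamental group $G$, and they are orientedly
diffeomorphic. By Theorem \ref{thm:persist} and Proposition \ref{prop:count}, each deformation
class contains at most $m^{O(1)}$ of them. So they represent at least $2^r/m^{O(1)}$ classes.
Since $r=\lfloor c_Um^4\rfloor$ and $\chi=O(m^4)$, this exceeds $\exp(c\chi)$ for some $c>0$
depending only on $G$ and $\varepsilon$.
\end{proof}

\section{The range of slopes and the rate of growth}\label{sec:limits}

The constant $9$ in Theorem \ref{thm:main} is optimal by the Bogomolov--Miyaoka--Yau inequality.
The constant $4$ cannot be lowered in a statement about all groups. Indeed a surface with
fundamental group $\ZZ^4$ has no fibration over a curve of genus $2$, so it has maximal Albanese
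dimension. If it is minimal, then $K^2\ge4\chi$ by Pardini's theorem \cite{Par05}.

Two matters are left open here. The theorem says nothing about sequences of pairs at distance
$o(\chi)$ from the two boundary lines, since our constants depend on $\varepsilon$. And we prove
no matching upper bound for the number of deformation types. Catanese's bound for regular surfaces
\cite{Cat} has the form $\exp(O(\chi^2\log\chi))$.

\begin{question}
For fixed $G$, is the number of deformation types of minimal surfaces of general type with
fundamental group $G$ and $\chi(\OO_S)\le\chi$ at most $\exp(C\chi)$ for some constant $C$?
\end{question}

\end{document}
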